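\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\tS}{\widetilde S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\mean}[1]{\langle #1\rangle_X}

\begin{document}

\title[Strict Positivity of K.~Saito's Eta Products]
{Strict Positivity of K.~Saito's Eta Products\\
and an Extension to Arbitrary Sets of Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berkovich and Garvan proved K.~Saito's conjecture that a certain eta product,
built from the residues prime to $N$, has nonnegative coefficients. We consider
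the same product for an arbitrary set of nonzero residues modulo $N$. Once the
size of the set exceeds an absolute constant, we prove that all coefficients are
positive if and only if the set contains $1$ and is closed under negation.
We also show that all coefficients of Saito's product are positive unless
$N=1$, $2$, $3$, $4$ or $6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $|q|<1$ let $E(q):=\prod_{n\ge1}(1-q^n)$, so that Dedekind's function is
$\eta(\tau)=q^{1/24}E(q)$ with $q=e^{2\pi i\tau}$. K.~Saito attached to each
positive integer $N$ the eta product
$\eta(N\tau)^{\phi(N)}/\prod_{d\mid N}\eta(d\tau)^{\mu(d)}$. Up to a power of $q$
it equals
\begin{equation}\label{eq:SN}
\tS_N(q):=\frac{E(q^N)^{\phi(N)}}{\prod_{n\ge1,\ (n,N)=1}(1-q^n)}.
\end{equation}
He conjectured the following result (see \cite{S}).

\begin{theorem}[Berkovich and Garvan \cite{BG}]\label{thm:BG}
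For every $N$ the coefficients of $\tS_N(q)$ are nonnegative.
\end{theorem}

Ibukiyama \cite{I} had treated prime powers, and further partial results of Saito
and Yasuda are described in \cite{BG}. Yasuda \cite{Y} later proved Saito's
companion conjecture on the eta products of regular systems of weights.

For prime $N$ the product \eqref{eq:SN} is the generating function
\begin{equation}\label{eq:cores}
T_N(q):=\frac{E(q^N)^N}{E(q)}
\end{equation}
for $N$-cores. Granville and Ono \cite{GO} showed that all coefficients of $T_N$
are positive for every integer $N\ge4$. Tyler \cite{T} obtained asymptotics for
these coefficients which are uniform in $N$.

Both products belong to a much larger family. Let $N\ge2$, and let $\cS$ be a finite
multiset with elements in $\{1,\dots,N-1\}$. Put
\begin{equation}\label{eq:FS}
F_\cS(q):=\prod_{r\in\cS}\prod_{n=0}^\infty\frac{1-q^{Nn+N}}{1-q^{Nn+r}}.
\end{equation}
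The residues prime to $N$ give $\tS_N$, and the set of all nonzero residues gives
$T_N$. We call $\cS$ \emph{symmetric} if $r$ and $N-r$ always have the same
multiplicity. The proof in \cite{BG} factors $\tS_N$ into theta series, and it
depends on the multiplicative structure of the set of units. Our main result shows
that for large sets no such structure is needed.

\begin{theorem}\label{thm:main}
There is an absolute constant $W$ with the following property. Let $N\ge2$ and
$|\cS|\ge W$. Then the coefficient of $q^n$ in $F_\cS(q)$ is positive for every
$n\ge0$ if and only if $1\in\cS$ and $\cS$ is symmetric.
\end{theorem}

No relation between $|\cS|$, $N$ and $n$ is assumed. The constant $W$ is effective,
but we have not computed it. Some lower bound on $|\cS|$ is necessary; see
Section~\ref{sec:end}. For Saito's products we can also deal with every small $N$.

\begin{theorem}\label{thm:saito}
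The coefficient of $q^n$ in $\tS_N(q)$ is positive for every $n\ge0$ if and only if
$N\notin\{1,2,3,4,6\}$.
\end{theorem}

Theorem~\ref{thm:saito} is a short deduction from \cite{BG}, \cite{GO} and classical
results on quadratic forms. The proof of Theorem~\ref{thm:main} uses the saddle point
method, as does \cite{T}. For a general $\cS$, however, the arc through the real
saddle point need not dominate, and $N$ may be enormous compared with $|\cS|$.
We meet the first difficulty by comparing the coefficients with probability
distributions. We meet the second by taking a counterexample with $N$ minimal and
applying the sign-preserving Diophantine approximation of Frank and Tardos
\cite{FT}. Our use of dissociated sets and of compound Poisson laws is inspired by
Arak's work \cite{A} on concentration functions.

\subsection*{Notation}
We write $(z;q)_\infty=\prod_{n\ge0}(1-zq^n)$ and
$[z;q]_\infty=(z;q)_\infty(q/z;q)_\infty$. For a power series, $F\succeq0$ means that
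all coefficients are nonnegative, and $F\succ0$ that all are positive.
The letters $c$ and $C$ denote positive absolute constants which may change from
line to line. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless
otherwise indicated. The distance from $\varphi$ to $2\pi\Z$ is $\|\varphi\|$.
Integrals in $\xi$ are over $[-\pi,\pi]$ unless restricted further, and
\[
[g]_m:=\frac1{2\pi}\int g(\xi)e^{-im\xi}\,d\xi,\qquad
\mean{g}:=\frac1{2X}\int_{-X}^Xg(\xi)\,d\xi .
\]
A \emph{dyadic} $X$ is one of the numbers $\pi,\pi/2,\pi/4,\dots$.

\section{Preliminary Lemmas}\label{sec:lemmas}

Define $K(z;Q):=E(Q)^2/[z;Q]_\infty$. For $|Q|<|z|<1$ we have
\begin{equation}\label{eq:logK}
\log K(z;Q)=\sum_{l\ge1}\frac{z^l}{l}
+\sum_{l,m\ge1}\frac{Q^{lm}}{l}\,(z^l+z^{-l}-2),
\end{equation}
and we use this series to define powers of $K$. In the next three lemmas $t>0$,
$0<\alpha\le\frac12$, $A=e^{-\alpha t}$, and
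\begin{equation}\label{eq:ell}
\ell(\varphi,\theta):=\log K(Ae^{i\varphi};e^{-t+i\theta})-\log K(A;e^{-t}).
\end{equation}
Although $K$ has negative coefficients, its modulus is largest when both arguments
are positive.

\begin{lemma}\label{lem:max}
For real $\varphi$ and $\theta$,
\[
-\Re\,\ell(\varphi,\theta)\gg e^{-2t}\left(
\min\Bigl(1,\frac{\|\varphi\|^2}{\alpha^2t^2}\Bigr)
+\alpha^2\min\Bigl(1,\frac{\|\theta\|^2}{t^2}\Bigr)\right).
\]
\end{lemma}

\begin{proof}
Write $z=Aa$ and $z'=Q/z=Bb$, where $B=e^{-(1-\alpha)t}\le A$, $a=e^{i\varphi}$ and
$b=e^{i(\theta-\varphi)}$. Then $\log K=\sum_l(1-h(z^l,z'^l))/l$, where
\[
h(z,z'):=\frac{(1-z)(1-z')}{1-zz'}=\frac{2}{Z+Z'},\qquad
Z=\frac{1+z}{1-z},\quad Z'=\frac{1+z'}{1-z'}.
\]
Let $P$ and $P'$ be the values of $Z$ and $Z'$ at $a=b=1$. We have
\[
\Re Z-\frac{|Z|^2}{P}=\frac{A|1-a|^2}{P|1-z|^2}\ge\frac18(1-A)A|1-a|^2,
\]
and likewise for $Z'$. By the Cauchy--Schwarz inequality,
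$|Z|^2/P+|Z'|^2/P'\ge|Z+Z'|^2/(P+P')$. We add these inequalities and divide by
$|Z+Z'|^2\le16/(1-A)^2$ to get
\[
\Re h(z,z')-h(A,B)\ge\frac{(1-A)^2}{64}
\bigl((1-A)A|1-a|^2+(1-B)B|1-b|^2\bigr).
\]
The same applies to $(z^l,z'^l)$, so that
\[
-\Re\,\ell\gg\sum_{l\ge1}\frac{(1-A^l)^3A^l}{l}|1-a^l|^2
+\sum_{l\ge1}\frac{(1-A^l)^2(1-B^l)B^l}{l}|1-b^l|^2 .
\]
For an integer $l_0\ge1$ we have
$\sum_{l=l_0}^{2l_0}|1-e^{il\varphi}|^2/l\gg\min(1,l_0^2\|\varphi\|^2)$. This is
clear if $l_0\|\varphi\|\le\pi/2$, and follows otherwise by summing the geometric
series. Take $l_0=\lceil1/(\alpha t)\rceil$ in the first sum and
$l_0=\lceil1/t\rceil$ in the second. The sums are then, respectively,
\[
\gg e^{-t}\min\bigl(1,\|\varphi\|^2/(\alpha t)^2\bigr)\quad\text{and}\quad
\gg e^{-2t}\alpha^2\min\bigl(1,\|\theta-\varphi\|^2/t^2\bigr).
\]
The lemma follows since $\|\theta\|\le\|\varphi\|+\|\theta-\varphi\|$.
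\end{proof}

\begin{lemma}\label{lem:lattice}
We have
$\displaystyle |e^{\ell(\varphi,\theta)}|\ll e^{t}\max_{m\in\Z}
\frac{\alpha t}{|\alpha+m|t+\|\varphi+m\theta\|}$.
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be a basis of a lattice in $\mathbb C$, with
$\tau=\omega_2/\omega_1$ in the upper half plane. For $\zeta$ not in the lattice put
$v=\zeta/\omega_1$ and $y=\Im v/\Im\tau$. The quantity
\begin{equation}\label{eq:klein}
|\omega_1|^{-1}e^{-\pi(1-y)\Im v}\,|K(e^{2\pi iv};e^{2\pi i\tau})|
\end{equation}
is a constant divided by the modulus of the Klein form. It therefore depends only on
the lattice and on the class of $\pm\zeta$ modulo the lattice
\cite[Ch.~2, \S1]{KL}. To estimate it we may assume that $\Im\tau\ge\sqrt3/2$,
$0\le y\le\frac12$ and $|\Re v|\le\frac12$. Then \eqref{eq:klein} is
\[
\ll\frac{e^{-\pi\Im v/2}}{|\omega_1|\,|1-e^{2\pi iv}|}\ll\frac1{|\omega_1v|}\le\frac1d,
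\]
where $d$ is the distance from $\zeta$ to the lattice. Now take $\omega_1=2\pi i$,
$\omega_2=-t+i\theta$ and $\zeta=-\alpha t+i\varphi$. Finally,
$K(A;e^{-t})\ge1/(1-A)\ge1/(\alpha t)$ by \eqref{eq:logK}.
\end{proof}

\begin{lemma}\label{lem:mean}
Suppose $\alpha=r/N$ with $r$ and $N$ positive integers, and put
\[
\omega(\xi):=|e^{\ell(r\xi,N\xi)}|,\qquad
\gamma(\xi):=\frac{\alpha t}{\alpha t+\|r\xi\|}.
\]
For $0<X\le\pi$ and $p\ge3$,
\[
\mean{\gamma^3}\ll\alpha t+\frac t{NX},\qquad
\mean{\omega^p}\ll\frac{e^{4t}}{\sqrt p}\Bigl(\alpha t+\frac t{NX}\Bigr).
\]
\end{lemma}

\begin{proof}
For a nonzero integer $s$, the set of $\xi\in[-X,X]$ with $\|s\xi\|\le y$ has measure
$\ll y(X+1/|s|)$. Hence
\begin{equation}\label{eq:cube}
\mean{(y+\|s\xi\|)^{-3}}\ll y^{-2}\bigl(1+1/(|s|X)\bigr)\qquad(y>0).
\end{equation}
This gives the first bound. Next we cube the bound of Lemma~\ref{lem:lattice},
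replace the maximum by a sum, and apply \eqref{eq:cube} with $s=r+mN$. Since
$|s|\ge r$ and $\sum_m\alpha^2/(\alpha+m)^2\ll1$, we get
$\mean{\omega^3}\ll e^{3t}(\alpha t+t/(NX))$. As $\omega\le1$, we may now assume
$p\ge6$. Where $\|r\xi\|\ge\alpha t$, Lemma~\ref{lem:max} gives
$\omega^p\ll e^tp^{-1/2}\omega^3$. Elsewhere it gives
$\omega^p\ll y^3(y+\|r\xi\|)^{-3}$ with $y=e^tp^{-1/2}\alpha t$, and
\eqref{eq:cube} applies again.
\end{proof}

We note for later use that
\begin{equation}\label{eq:geom}
\Bigl|\exp\sum_{l\ge1}\frac{A^l}{l}(e^{ilr\xi}-1)\Bigr|
=\frac{1-A}{|1-Ae^{ir\xi}|}\ll\gamma(\xi).
\end{equation}

A \emph{jump exponent} is a function $L(\xi)=\sum_{y\in\Z}\lambda(y)(e^{iy\xi}-1)$,
where the \emph{intensities} $\lambda(y)$ are nonnegative and summable. Then $e^L$ is
the characteristic function of a compound Poisson law, in which the numbers of jumps
of the various sizes $y$ are independent Poisson variables with means $\lambda(y)$.

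\begin{lemma}\label{lem:markov}
Let $L,D_1,\dots,D_s$ be jump exponents, and let $\Psi\ge0$ be a function with
$|D_j|\le1+\Psi$ for all $j$. Suppose that $[e^L]_m\le\rho$ for all $m$, and that
$\int|e^L|e^\Psi d\xi\le B\rho$ with $B\ge3$. Then for all $m$,
\[
[D_1\cdots D_se^L]_m\ll_s\rho\,(\log B)^{2s}.
\]
\end{lemma}

\begin{proof}
Let $g(z_1,\dots,z_s)=[\exp(L+\sum z_jD_j)]_m$. For nonnegative $z_j$ we are
convolving with a probability law, so $0\le g\le\rho$. For complex $z_j$ with
$|z_j|\le1/s$ we have $|g|\le B\rho$. By Cauchy's estimates, a Taylor polynomial of
$g$ of degree $d\ll_s\log B$ in each variable is within $\rho$ of $g$ on
$[0,1/(2s)]^s$. Markov's inequality says that $\max|P'|\le2d^2h^{-1}\max|P|$ for a
polynomial $P$ of degree $d$ on an interval of length $h$. Applying it once in each
variable gives $|\partial_1\cdots\partial_sg(0)|\le2\rho(4sd^2)^s$.
\end{proof}

\section{A Minimal Counterexample}\label{sec:min}

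Suppose that $\cS$ is symmetric and contains $1$, and let $k=|\cS|-2$. Remove one
copy of $1$ and one of $N-1$, and replace each remaining $r$ by $\min(r,N-r)$. Then
\begin{equation}\label{eq:F}
F_\cS(q)=F(q):=\prod_{j=0}^kK(q^{r_j};q^N)^{w_j}=\sum_{n\ge0}a(n)q^n,
\end{equation}
where $w_0=1$, $w_1=\dots=w_k=\frac12$, and
\begin{equation}\label{eq:adm}
1=r_0\le r_1\le\dots\le r_k\le N/2 .
\end{equation}
We shall prove that $a(n)>0$ whenever \eqref{eq:adm} holds and $k$ is large.

Fix a large $k$, suppose that $a(n)\le0$ for some integer vector
$\vec v=(r_0,\dots,r_k,N,n)$ satisfying \eqref{eq:adm} and $n\ge0$, and choose such
a vector with $N$ minimal. Clearly $n\ge N$. We keep $\vec v$ fixed until the
contradiction is reached in Section~\ref{sec:proof}, and we put
\[
\cL=\log k,\quad x=n/N,\quad \alpha_j=r_j/N,\quad M=5n/r_1,\quad
Y=\lceil8kM\rceil .
\]
The symbol $o(1)$ refers to $k\to\infty$, uniformly in $\vec v$.

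Call $I\subseteq\{1,\dots,k\}$ \emph{$H$-dissociated} if
$|\sum_{j\in I}\varepsilon_jr_j|>H$ for every nonzero choice of
$\varepsilon_j\in\{0,\pm1\}$.

\begin{lemma}\label{lem:diss}
Let $H\ge1$. If $I$ is a maximal $H$-dissociated set, then $N/H\le Y^{|I|+2}$.
In particular $\log N\le(k+2)\log Y$.
\end{lemma}

\begin{proof}
By a \emph{short form} we mean an integral linear form in $k+3$ variables whose
coefficients have absolute sum at most $M$. By \eqref{eq:logK}, $(1-q)F$ is a power
series, with coefficients depending only on $k$, in the quantities $q^N$,
$q^{N\pm r_j}$ $(j\ge0)$ and $q^{r_j}$ $(j\ge1)$. The number $a(n)$ is the sum of the
coefficients of the monomials whose degree in $q$ is at most $n$. Each quantity has
degree at least $r_1$, so any product of $\lfloor n/r_1\rfloor+1$ of them has degree
greater than $n$. For products of at most this length, the degree minus $n$ is a
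short form in $\vec v$. Hence any integer vector with first entry $1$, at which every
short form has the same sign ($+$, $-$ or $0$) as at $\vec v$, satisfies
\eqref{eq:adm} and is also a counterexample.

Suppose $N/H>Y^{|I|+2}$. By Dirichlet's theorem there is an integer
$1\le D\le Y^{|I|+1}$ such that $Dn/N$ and all $Dr_j/N$ $(j\in I)$ are within $1/Y$ of
integers. Note that $DH/N<1/Y$. By maximality, every other $r_j$ with $j\ge1$ is
within $H$ of a sum $\sum_{i\in I}\varepsilon_ir_i$. So each entry of $D\vec v/N$ is
within $(k+1)/Y\le1/(4M)$ of the corresponding entry of an integer vector
$\vec v\,'$. The $r_0$-entry of $\vec v\,'$ is $0$, and its $N$-entry is $D$.

For a short form $g$ we have $|g(\vec v\,')-Dg(\vec v)/N|\le\frac14$. If
$g(\vec v\,')\ne0$, it follows that $g(\vec v)$ has the same sign as $g(\vec v\,')$
and a larger absolute value. So in all cases $g(\vec v-\vec v\,')$ has the sign of
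$g(\vec v)$. Thus $\vec v-\vec v\,'$ is a counterexample with modulus $N-D$, contrary
to minimality. For the last assertion take $H=1$.
\end{proof}

\begin{lemma}\label{lem:smalln}
Let $k_m$ be the number of $j\ge1$ with $\alpha_j\le1/m$. Then
$k_m<4mx(8k)^{1/m}$ for every positive integer $m$. In particular $x\gg\sqrt k$.
\end{lemma}

\begin{proof}
Write $F/E(q^N)^{k+2}=\sum p(y)q^y$, and put $p(y)=p(\lfloor y\rfloor)$ for real $y$,
with $p(y)=0$ for $y<0$. Because of the factor $1/(1-q)$, the function $p$ is
nondecreasing and $p(n)>0$. Logarithmic differentiation gives, for $y\le n$,
\[
np(y)\ge\frac12\sum_{j=1}^kr_j\sum_{l\ge1}p(y-lr_j)\ge\frac{Nk_m}{4m}\,p(y-N/m),
\]
since $r\lfloor N/(mr)\rfloor\ge N/(2m)$ when $r\le N/m$. If the asserted inequality
fails, then $p(y)\ge8k\,p(y-N)$ for $y\le n$. The coefficients of $E^{k+2}$ are
dominated in absolute value by those of $E^{-k-2}$. Hence
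\[
a(n)\ge p(n)\bigl(2-E(1/(8k))^{-k-2}\bigr)>0,
\]
a contradiction. For the last assertion take $m=2$, so that $k_m=k$.
\end{proof}

Let $f(s)=\log F(e^{-s/N})$. The function $f(s)+xs$ tends to infinity at both ends of
$(0,\infty)$. Let $t$ be a point where it is least, so that $f'(t)=-x$. We write
$A_j$, $\ell_j$, $\omega_j$, $\gamma_j$ for the quantities of
Section~\ref{sec:lemmas} with this $t$ and with $\alpha=\alpha_j$. Define
\[
\Phi(\xi):=\frac{F(e^{-t/N+i\xi})}{F(e^{-t/N})}
=\exp\sum_{j=0}^kw_j\ell_j(r_j\xi,N\xi),\qquad b(m):=[\Phi]_m .
\]
Since $b(n)$ is a positive multiple of $a(n)$, we obtain a contradiction once we show
that $b(n)>0$. We also put
\[
\Lambda:=\sum_{j=1}^kA_j\ge ke^{-t/2},\qquad \Gamma:=\gamma_0\gamma_1^{1/2}.
\]

\begin{lemma}\label{lem:saddle}
The following estimates hold.
\begin{enumerate}
\item[(i)] $f^{(p)}(t-i\theta)\ll k/t^p$ for $|\theta|\le t$ and $p=1,2,3$.
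\item[(ii)] $t\ll\cL^2$, and if $t\ge1$ then $\Lambda\gg\sqrt k$.
\item[(iii)] $\log Y\ll\cL+\log^+(1/(\alpha_1t))$.
\item[(iv)] If $t\ge1/k$ then $\int\Gamma\,d\xi\ll k^2/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:logK},
\[
f(s)=\sum_jw_j\sum_{l\ge1}\frac{e^{-l\alpha_js}+g_j(ls)}{l},\qquad
g_j(s):=\frac{e^{\alpha_js}+e^{-\alpha_js}-2}{e^s-1}.
\]
Within distance $1$ of the sector $|\arg s|\le\pi/4$, the function $g_j$ is analytic
and $O(e^{-\Re s/2})$. Its first three derivatives therefore satisfy the same bound
in the sector. Now differentiate termwise and use
$\sum_ll^{p-1}e^{-ly}\ll y^{-p}$.

(ii) For $t\ge1$ the same formula gives
\[
x=\sum_jw_j\frac{\alpha_j}{e^{\alpha_jt}-1}+O(ke^{-t/2}),\qquad
\frac{\alpha_j}{e^{\alpha_jt}-1}\le\min(1/t,\,2A_j).
\]
So $x\ll1+\Lambda$, and $\Lambda\gg\sqrt k$ by Lemma~\ref{lem:smalln}. With
$m=\lceil\cL\rceil$ we also get
$x\ll(k_m+1)/t+ke^{-t/m}\ll x\cL/t+ke^{-t/m}$. This forces $t\ll\cL^2$.

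(iii) By (i) we have $x\ll k/t$, so $M\ll k/(\alpha_1t)$.

(iv) We have $\gamma_0=t/(t+N|\xi|)$. Summing over dyadic $X\ge t/N$, and using
Lemmas~\ref{lem:mean} and~\ref{lem:diss} together with (ii) and (iii), we find that
\[
\int\Gamma\,d\xi\ll\frac tN\Bigl(1+\sum_X\mean{\gamma_1^3}^{1/6}\Bigr)
\ll\frac tN\bigl(1+(\alpha_1t)^{1/6}k\log Y\bigr)\ll\frac{k^2}N.\qedhere
\]
\end{proof}

Let $\alpha_*=\alpha_{\lceil k/2\rceil}$ and $\sigma^2=f''(t)$, and let $\fP$ be the
arc $|N\xi|\le tk^{-2/5}$.

\begin{prop}\label{prop:arcs}
Suppose $t\le\cL/100$. Then $e^{-2t}k/t^2\ll\sigma^2\ll k/t^2$, and both
$\int_\fP\Phi e^{-in\xi}d\xi$ and $\int_\fP|\Phi|\,d\xi$ equal
$(1+o(1))\sqrt{2\pi}/(N\sigma)$. Moreover
\begin{equation}\label{eq:minor}
\int_{\xi\notin\fP}|\Phi|\,d\xi\ll
(e^t\cL)^C\,\frac{t}{N\sqrt k}\,\bigl(\alpha_*t+k^{-1/2}\bigr).
\end{equation}
\end{prop}

\begin{proof}
The bounds for $\sigma^2$ follow from Lemma~\ref{lem:max}, on letting $\xi\to0$, and
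from Lemma~\ref{lem:saddle}(i). The latter also shows that on $\fP$,
\[
\log\Phi(\xi)-in\xi=-\tfrac12\sigma^2N^2\xi^2+O(k^{-1/5}).
\]
Since $\sigma tk^{-2/5}\to\infty$, the statements about $\fP$ follow.

In the rest of this proof, $\lesssim$ allows a factor $(e^t\cL)^C$. Write
$|\Phi|=\omega_0\Omega$ with $\Omega=\prod_{j\ge1}\omega_j^{1/2}\le1$. H\"older's
inequality for the first $\lceil k/2\rceil$ factors, with Lemma~\ref{lem:mean}, gives
\begin{equation}\label{eq:holder}
\mean{\Omega^{1/2}}\lesssim k^{-1/2}\Bigl(\alpha_*t+\frac t{NX}\Bigr).
\end{equation}
If $\|N\xi\|\le t$, then $t/N+|\xi|\le3(|\alpha_0+m|t+\|\xi+mN\xi\|)$ for all $m$. So
Lemma~\ref{lem:lattice} gives
\[
\omega_0\lesssim\gamma_0+N^{-1}\mathbf 1_{\|N\xi\|>t}.
\]
Where $\|N\xi\|>t$, Lemma~\ref{lem:max} for $j\ge k/2$ gives
$\Omega^{1/2}\le\exp(-ce^{-2t}k\alpha_*^2)$. By \eqref{eq:holder} with $X=\pi$, and
since $\alpha_*\ge1/N$, the second term in the bound for $\omega_0$ contributes
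\[
\lesssim\frac{t}{N\sqrt k}\,\alpha_*\exp(-ce^{-2t}k\alpha_*^2)\lesssim\frac t{Nk}.
\]

It remains to estimate $\int\gamma_0\Omega$ off $\fP$. First let
$tk^{-2/5}<|N\xi|\le\pi/\alpha_*$. Here $\|r_j\xi\|=\alpha_j|N\xi|$ for $j\le k/2$,
so $\Omega^{1/2}\le\exp(-ce^{-2t}k^{1/5})$. By dyadic summation of
\eqref{eq:holder}, the integral of $\gamma_0\Omega^{1/2}$ over this range is
$\lesssim t/N$. This range is therefore negligible.

The remaining range contributes $\ll(t/N)\sum_X\mean{\Omega}$, where $X$ is dyadic and
$NX\ge\pi/\alpha_*$. By \eqref{eq:holder} each term of the sum is
$\lesssim k^{-1/2}\alpha_*t$. So it suffices to show that, after $\lesssim1$ terms are
removed, the sum is $\lesssim k^{-10}$.

If $\alpha_1t\le k^{-100}$, we remove the $O(\cL)$ terms with $NX<k^{100}$. Since
$\mean{\Omega}\le\mean{\omega_1^3}^{1/6}$, the others have sum
$\lesssim(\alpha_1t)^{1/6}\log N+k^{-16}\ll k^{-10}$, by Lemmas~\ref{lem:mean},
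\ref{lem:diss} and~\ref{lem:saddle}(iii).

If $\alpha_1t>k^{-100}$, then $\log Y\ll\cL$. Let $H=\pi/X$, and let $I$ be a maximal
$H$-dissociated set. By Lemma~\ref{lem:max}, with $c'=ce^{-3t}$,
\[
\Omega\le\prod_{j\in I}(1-c'+c'\cos r_j\xi).
\]
This product has constant term $(1-c')^{|I|}$ and no other frequency in $[-H,H]$. We
integrate it against the Fej\'er kernel $\sum_{|m|<H}(1-|m|/H)e^{im\xi}$, which is
nonnegative and is $\gg1/X$ on $[-X,X]$. By Lemma~\ref{lem:diss} we get
\[
\mean{\Omega}\ll(1-c')^{|I|}\ll\exp\bigl(-ce^{-3t}\cL^{-1}\log(N/H)\bigr).
\]
So it is enough to remove the terms with $\log(N/H)\le Ce^{3t}\cL^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that the conditions are necessary, whatever the size of $\cS$. If
$1\notin\cS$, the coefficient of $q$ is zero. Next write
$F_\cS=\prod_{m\ge1}(1-q^m)^{-\chi(m)}$, where $\chi$ has period $N$ and mean zero. For
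$\zeta^N=1$ put
\[
\widehat\chi(\zeta)=\frac1N\sum_{m=1}^N\chi(m)\zeta^m,\qquad
B(\zeta)=\sum_{l\ge1}\frac{\widehat\chi(\zeta^l)}{l^2}.
\]
As $s\to0$ along a ray in the half plane $\Re s>0$, dominated convergence gives
\begin{equation}\label{eq:ray}
s\log F_\cS(\zeta e^{-s})=\sum_{l\ge1}\frac sl\sum_{m\ge1}\chi(m)\zeta^{lm}e^{-lms}
\longrightarrow B(\zeta).
\end{equation}
If $F_\cS\succeq0$, then $|F_\cS(q)|\le F_\cS(|q|)$. Since $B(1)=0$, it follows that
$\Re(B(\zeta)/s)\le0$ whenever $\Re s>0$. So $B(\zeta)$ is real. Then
$\widehat\chi(\zeta)=\sum_l\mu(l)B(\zeta^l)/l^2$ is real for every $\zeta$, and $\cS$
is symmetric.

For sufficiency we return to the counterexample of Section~\ref{sec:min} and show that
$b(n)>0$. We use two absolute constants $0<\delta\le\delta_1\le1/100$. First
$\delta_1$ is chosen small enough for Case~2, then $\delta$ is chosen small enough for
Case~1, and finally $k$ is taken large.

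\medskip\noindent
{\it Case 1.} $t\le\delta\cL$ and $\alpha_*t\le k^{-\delta_1}$.
By Proposition~\ref{prop:arcs}, the arc $\fP$ contributes $\gg t/(N\sqrt k)$ to
$b(n)$. The rest contributes $\ll\cL^Ck^{C\delta-\delta_1}t/(N\sqrt k)$. Hence
$b(n)>0$.

\medskip\noindent
{\it Case 2.} $t\le\delta\cL$ and $\alpha_*t>k^{-\delta_1}$.
In this case $\lesssim$ allows a factor $k^{C\delta_1}$, with $C$ independent of
$\delta$ and $\delta_1$. Thus $e^t$, $1/t$ and $1/\alpha_*$ are all $\lesssim1$, and
Proposition~\ref{prop:arcs} gives
\begin{equation}\label{eq:L1}
\int|\Phi|\,d\xi\lesssim\frac1{N\sqrt k}.
\end{equation}
We shall approximate $b$ by a sequence $\nu$ satisfying $\nu(m)\ge A_0\nu(m-1)\ge0$.

Let $-\frac12(V_j\varphi^2+2\kappa_j\varphi\theta+U_j\theta^2)$ be the quadratic part
of $\ell_j$ at the origin. By \eqref{eq:logK}, $\ell_j(\varphi,0)$ is a jump exponent
whose intensities satisfy $\lambda_j(l)\ge A_j^l/l$ and
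$\lambda_j(\pm l)\lesssim A_j^l/l$ for $l\ge1$. Hence
\[
V_j\gtrsim\alpha_j^{-2},\qquad \sum_y|y|^3\lambda_j(y)\lesssim\alpha_j^{-3}.
\]
Also $|\kappa_j|=\sum_{l,m}lm\,e^{-lmt}(A_j^{-l}-A_j^l)\lesssim\alpha_j$. Put
$\beta_0=\beta_1=0$, and $\beta_j=\kappa_j/V_j$ for $j\ge2$, so that
$|\beta_j|\lesssim\alpha_j^3$. Let
\[
R_j(\varphi,\theta):=\ell_j(\varphi,\theta)-\ell_j(\varphi+\beta_j\theta,0).
\]
Then $R_j(\varphi,0)=0$. The first sum in \eqref{eq:logK} does not involve $Q$, so
every derivative of $R_j$ of order at most three which involves $\theta$ is
$\lesssim1$. In particular $|R_0|,|R_1|\lesssim|\theta|$. For $j\ge2$ the mixed second
derivative vanishes at the origin, and therefore
\begin{equation}\label{eq:Rj}
\bigl|R_j(\varphi,\theta)-id_j\theta+\tfrac12v_j\theta^2\bigr|
\lesssim|\theta|\,(\|\varphi\|^2+\theta^2),
\end{equation}
where $d_j$ is real and $v_j=V_j\beta_j^2-2\kappa_j\beta_j+U_j$.
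Lemma~\ref{lem:max}, applied in the direction $(-\beta_j,1)$, gives
$v_j\gtrsim\alpha_j^2$. Let $d=\frac12\sum_{j\ge2}d_j$ and
$v=\frac12\sum_{j\ge2}v_j$, so that $v\gtrsim k$. For real $\xi$ and $\theta$ define
\[
\Phi^*(\xi,\theta):=\exp\Bigl(id\theta-\tfrac12v\theta^2
+\sum_{j=0}^kw_j\ell_j(r_j\xi+\beta_j\theta,0)\Bigr).
\]

This is the characteristic function of a random point of $\Z\times\mathbb R$. The
second coordinate has an independent Gaussian summand, so the point has a density
$p(y,z)$ which is continuous in $z$. Since $\beta_0=0$, the first coordinate has an
independent summand $\mathbf G$ with
\begin{equation}\label{eq:G}
\Prob(\mathbf G=m)=(1-A_0)A_0^m\qquad(m\ge0).
\end{equation}
Hence the sequence $\nu(m):=\sum_{h\in\Z}p(m-hN,h)$ satisfies
$\nu(m)\ge A_0\nu(m-1)\ge0$. Poisson summation for the Gaussian gives
\begin{equation}\label{eq:poisson}
\sum_m\nu(m)e^{im\xi}=\sum_{\theta\in N\xi+2\pi\Z}\Phi^*(\xi,\theta).
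\end{equation}

Put $\Psi(\xi,\theta)=k\theta^2+\sum_{j\ge2}\|r_j\xi\|^2$. Using \eqref{eq:geom} for
$j=0,1$, Lemma~\ref{lem:max} for $j\ge2$, and $|\beta_j|\lesssim1$, we have
\begin{equation}\label{eq:decay}
|\Phi^*(\xi,\theta)|\lesssim\Gamma(\xi)\exp\bigl(-k^{-C\delta_1}\Psi(\xi,\theta)\bigr).
\end{equation}
From now on let $\theta$ be the residue of $N\xi$ in $(-\pi,\pi]$. Then $|\Phi(\xi)|$
also satisfies \eqref{eq:decay}, because $\omega_j\lesssim\gamma_j$ by
Lemma~\ref{lem:lattice}. By Lemma~\ref{lem:saddle}(iv), the other terms of
\eqref{eq:poisson}, and the set where $\Psi>k^{1/10}$, contribute $O(k^{-10}/N)$ to any
of our integrals. Where $\Psi\le k^{1/10}$ we have $|\theta|\le k^{-9/20}$, and
\eqref{eq:Rj} gives
\[
|\Phi^*/\Phi-1|\lesssim|\theta|(1+\Psi)\ll k^{-7/20}.
\]
By \eqref{eq:L1} it follows that
\begin{equation}\label{eq:close}
\sup_m|b(m)-\nu(m)|\lesssim\frac{k^{-7/20}}{N\sqrt k}.
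\end{equation}

Now let $\bar b=N^{-1}\sum_{m=0}^{N-1}b(n-m)$. Then $\bar b=[\Phi J]_n$, where
$J=N^{-1}\sum_{m=0}^{N-1}e^{im\xi}$. On $\fP$ we have $J=1+o(1)$. If $\xi\notin\fP$
and $\Psi\le k^{1/10}$, then $|\theta|<tk^{-2/5}<|N\xi|$. So $|N\xi|\ge\pi$, and
$J\ll|\theta|/|N\xi|\ll k^{-9/20}$. Proposition~\ref{prop:arcs} and \eqref{eq:L1} now
give $\bar b\gg t/(N\sqrt k)$. Finally
\[
b(n)\ge e^{-t}\bar b-2\sup_m|b(m)-\nu(m)|>0,
\]
by \eqref{eq:close} and the inequality $\nu(n)\ge e^{-t}\nu(n-m)$ for $0\le m<N$.

\medskip\noindent
{\it Case 3.} $t>\delta\cL$.
Recall that $t\ll\cL^2$ and $\Lambda\gg\sqrt k$. In this case $\lesssim$ allows a
factor $\cL^C$, and constants may depend on $\delta$. Put
\[
\epsilon=e^{-t/2}\le k^{-\delta/2},\qquad \rho=\frac1{N\sqrt\Lambda},\qquad
u=e^{iN\xi},\qquad \zeta_j=e^{ir_j\xi}.
\]
Note that $A_j\ge\epsilon$. Let $p_{j,l}=\min(A_j^{-l},3)$, so that
$A_j^l+p_{j,l}\ge2$. Rearranging \eqref{eq:logK} gives $\log\Phi=L+\cM$, where
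\begin{align*}
D_{l,m}&:=\frac{e^{-lmt}}l\sum_jw_j
\bigl(A_j^l(\zeta_j^l-1)+p_{j,l}(\zeta_j^{-l}-1)\bigr),\\
\cM&:=\sum_{l,m\ge1}(u^{lm}-1)D_{l,m},\\
L&:=\sum_{j,l}w_j\frac{A_j^l}l(\zeta_j^l-1)+\sum_{l,m}D_{l,m}\\
&\quad+\sum_{j,l,m}w_j\frac{e^{-lmt}}l
\Bigl((A_j^{-l}-p_{j,l})(u^{lm}\zeta_j^{-l}-1)+(A_j^l+p_{j,l}-2)(u^{lm}-1)\Bigr).
\end{align*}
Here $L$ and all $D_{l,m}$ are jump exponents. Let $\nu(m)=[e^L]_m$. We claim that
\begin{equation}\label{eq:nu}
\sup_m\nu(m)\lesssim\rho,\qquad
\nu(n)\gtrsim\frac\Lambda k\,\rho\ge\max\Bigl(\epsilon\rho,\frac1{kN}\Bigr).
\end{equation}

The sequence $\nu$ is the law of an independent sum $\mathbf G+\mathbf X$. Here
$\mathbf G$ is as in \eqref{eq:G} and comes from the terms $j=0$ of the first sum in
$L$. Since $\cM=O(\xi^2)$ as $\xi\to0$, the mean of $\nu$ is $n$. So
$|\Ex\mathbf X-n|\le N$. The intensities $\lambda$ of $\mathbf X$ satisfy
\[
\sum_y|y/N|^s\lambda(y)\ll\Lambda\quad(s=2,3),\qquad
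\sum_y(y/N)^2\lambda(y)\gg\Lambda/t^2 .
\]
Indeed, in the first sum in $L$ we have $\alpha_j^s\sum_ll^{s-1}A_j^l\ll A_j$ and
$\alpha_j^2\sum_llA_j^l\ge A_j/t^2$. The other terms with given $l,m$ have jumps of
size at most $lmN$ and total intensity $\ll k\epsilon^{lm}$. We apply the
Berry--Esseen theorem \cite[Ch.~V]{P}, after splitting $\mathbf X$ into arbitrarily
many independent identically distributed summands. It shows that the distribution
function of $\mathbf X$ differs by $\lesssim\Lambda^{-1/2}$ from the normal one with
the same mean and variance. So every interval of length $N$ has probability
$\lesssim\Lambda^{-1/2}$, which with \eqref{eq:G} proves the first part of
\eqref{eq:nu}. It also follows that
\begin{equation}\label{eq:window}
\Prob(|\mathbf X-n|\le N\Lambda^{1/10})\gg\Lambda^{-2/5}.
\end{equation}

For each $j\ge1$ with $A_j\ge\Lambda/(2k)$, select from the first sum in $L$ the jumps
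$lr_j$ with $1\le l\alpha_jt\le\max(3,\alpha_jt)$. Their intensity is $\asymp A_j$.
The selected jumps thus have total intensity $\Lambda_*\asymp\Lambda$, and their
sizes lie between $N/t$ and $h:=(N/t)(3+\log(k/\Lambda))$. So we can write
$\mathbf X=\mathbf Z_{\mathbf N}$, where $\mathbf Z_0,\mathbf Z_1,\dots$ is a random
walk with steps in $[N/t,h]$, and $\mathbf N$ is an independent Poisson variable with
mean $\Lambda_*$.

Let $m_0=\lceil t\Lambda^{1/10}\rceil+1$. Suppose that
$|m-\Lambda_*|\le\Lambda^{3/5}$ and $|\mathbf Z_m-n|\le N\Lambda^{1/10}$. Then
$n-h<\mathbf Z_{m'}\le n$ for some $m'$ with $|m'-m|\le m_0$. For such $m,m'$ we have
$\Prob(\mathbf N=m)\ll\Prob(\mathbf N=m')$, because $m_0\Lambda^{-2/5}\ll1$. The other
values of $m$ have total probability $O(\exp(-c\Lambda^{1/5}))$. So \eqref{eq:window}
gives
\[
\Prob(n-h<\mathbf X\le n)\gg\Lambda^{-2/5}/m_0\gtrsim\Lambda^{-1/2}.
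\]
Multiplying by $(1-A_0)A_0^h\gg\Lambda/(kN)$ completes the proof of \eqref{eq:nu}.

Next we estimate the effect of $\cM$. Put
\[
v=e^{-t}\sum_{j\ge2}\frac{(1-A_j)^2}{A_j},\qquad
\Psi=c\Bigl(\sum_{j\ge2}A_j|1-\zeta_j|^2+v|1-u|^2\Bigr).
\]
For $j\ge2$ and $l=m=1$, the two intensities in the last sum in $L$ add up to
$\frac12e^{-t}(1-A_j)^2/A_j\le\frac12A_j$. Also
$|1-u|^2\le2|1-u\zeta_j^{-1}|^2+2|1-\zeta_j|^2$. With \eqref{eq:geom}, this shows that
for a suitable $c$,
\begin{equation}\label{eq:eL}
|e^L|\ll\Gamma e^{-2\Psi}.
\end{equation}
By Lemma~\ref{lem:saddle}(iv) and \eqref{eq:nu}, Lemma~\ref{lem:markov} applies with
$\cL^C\rho$ in place of $\rho$, and with $B=k^3$.

The bracket in $D_{l,m}$ equals
$p_{j,l}(\zeta_j^l+\zeta_j^{-l}-2)-(p_{j,l}-A_j^l)(\zeta_j^l-1)$. This is
$\ll l^2(|1-\zeta_j|^2+(1-A_j)|1-\zeta_j|)$. By the Cauchy--Schwarz inequality,
\[
D_{l,m}\ll l\epsilon^{2lm-1}\bigl(1+\Psi+\sqrt{v\Psi}\bigr),\qquad
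u^{lm}-1\ll lm\min\bigl(1,\sqrt{\Psi/v}\bigr).
\]
Thus $\cM\ll\epsilon(1+\Psi)$. Moreover, on moving a factor $1+\sqrt v$ from
$D_{l,m}$ to $u^{lm}-1$, we see that $(u^{lm}-1)D_{l,m}$ is a constant of size
$O(l^2m\epsilon^{2lm-1})$ times a product of two jump exponents, each bounded by
$1+\Psi$.

Fix $s=\lceil20/\delta\rceil$ and write
$e^\cM=\sum_{p<s}\cM^p/p!+O(|\cM|^se^{|\cM|})$. By \eqref{eq:eL} the remainder
contributes $\ll\epsilon^s\int\Gamma\ll k^{-8}/N$ to $b(n)$. We expand the other terms
and apply Lemma~\ref{lem:markov}. The term $(u-1)D_{1,1}$ of $\cM$ contributes
$\lesssim\epsilon\rho$. The rest of $\cM$, and all the higher powers, contribute
$\lesssim\epsilon^2\rho$. By \eqref{eq:nu},
\begin{equation}\label{eq:first}
b(n)=(1+o(1))\nu(n)+[(u-1)D_{1,1}e^L]_n ,
\end{equation}
and $b(n)>0$ if $\Lambda/k\ge k^{\delta/4}\epsilon$.

Suppose finally that $\Lambda/k<k^{\delta/4}\epsilon$. Then at least $k/2$ of the
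indices $j\ge2$ have $A_j\le4\Lambda/k\le\frac13$. Since $\Lambda\gg\sqrt k$, we get
\[
k\epsilon\gg k^{2/5},\qquad v\gg k^2\epsilon^2/\Lambda\gg k^{2/5}.
\]
The term $j=0$ of $D_{1,1}$ contributes $\lesssim\epsilon^2\rho$ to \eqref{eq:first}.
The rest of $D_{1,1}$ is $D'-D''$, where
\[
D'=\frac{e^{-t}}2\sum_{j\ge1}p_{j,1}(\zeta_j+\zeta_j^{-1}-2),\qquad
D''=\frac{e^{-t}}2\sum_{j\ge1}(p_{j,1}-A_j)(\zeta_j-1).
\]
As $D'\ll\epsilon(1+\Psi)$, Lemma~\ref{lem:markov} shows that $D'$ contributes
$\lesssim\epsilon v^{-1/2}\rho$, which is $o(\nu(n))$.

Write $D''=\lambda_0(R-1)$, where $\lambda_0\asymp k\epsilon^2$ is the total intensity
and $R$ is a characteristic function. Put
\[
\lambda_1=\frac{e^{-t}}2\sum_{j\ge1}(A_j+p_{j,1}-2)\asymp k\epsilon^2,\qquad
\lambda_2=\frac{\lambda_0}{3\epsilon}\asymp k\epsilon .
\]
Since $A_j\ge\epsilon$, the jump exponent of $\mathbf X$ is the sum of
$\lambda_1(u-1)$, $\lambda_2(R-1)$ and a third jump exponent. Let $\mathbf N_1$ and
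$\mathbf N_2$ count the jumps of the first two kinds. Using
$(z-1)e^{\lambda_i(z-1)}=\Ex\,(\mathbf N_i/\lambda_i-1)z^{\mathbf N_i}$, we find that
\[
[(u-1)D''e^L]_n=\Ex\bigl(\mathbf T\,\mathbf 1_{\mathbf G+\mathbf X=n}\bigr),\qquad
\mathbf T:=\lambda_0\Bigl(\frac{\mathbf N_1}{\lambda_1}-1\Bigr)
\Bigl(\frac{\mathbf N_2}{\lambda_2}-1\Bigr).
\]
Outside an event of probability $O(e^{-c\cL^2})$ we have
$|\mathbf N_i-\lambda_i|\le\cL^2(1+\sqrt{\lambda_i})$ for $i=1,2$, and then
$\mathbf T\ll\cL^4(k^{-1/5}+\epsilon^{1/2})=o(1)$. The exceptional event contributes
$O(k^{-10}/N)$, because $\Ex\mathbf T^2\ll1$, while $\mathbf G$ is independent of the
other variables and takes each value with probability at most $t/N$. So $D''$ also
contributes $o(\nu(n))$ to \eqref{eq:first}. Hence $b(n)>0$ in every case, and
Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem \ref{thm:saito}}\label{sec:saito}

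For $N=1,2,3,4,6$ the coefficient of $q^N$ in $\tS_N$ is zero. For the other $N$ we use
\cite[Theorem~1.2]{BG}, which expresses
\[
C_p(z;q):=E(q)E(q^p)^{p-2}\frac{[z^p;q^p]_\infty}{[z;q]_\infty}
\]
as a theta series with nonnegative coefficients. Let $R$ be the product of the primes
dividing $N$. As in \cite[\S3]{BG}, comparing products gives
\begin{align}
\tS_N(q)&=\tS_R(q)\,T_{N/R}(q^R)^{\phi(R)},\label{eq:rad}\\
\tS_{pM}(q)&=T_p(q^M)^{\phi(M)/2}
\prod_{\substack{1\le r<M/2\\(r,M)=1}}C_p(q^r;q^M),\label{eq:pM}
\end{align}
where $p$ is prime, $M\ge3$ and $p\nmid M$. All the factors are $\succeq0$.

Suppose that $\tS_N(q)=U(q)V(q^D)$, where $U\succeq0$, $V\succ0$, $V(0)=1$ and
$D\le N$. Below $q^D$ the coefficients of $U$ count partitions into parts prime to
$N$, so they are positive. Hence $\tS_N\succ0$. It is therefore enough to find such a
factor $V(q^D)$.

We have $T_m\succ0$ for $m\ge4$ by \cite{GO}. Also $T_2=\sum_{m\ge0}q^{m(m+1)/2}$. By
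theorems of Gauss and Liouville \cite[Ch.~I]{D}, every nonnegative integer has each of
the forms
\begin{equation}\label{eq:tri}
\Delta_1+\Delta_2+\Delta_3,\qquad \Delta_1+2\Delta_2+2\Delta_3,\qquad
\Delta_1+\Delta_2+5\Delta_3,
\end{equation}
with the $\Delta_i$ triangular numbers. There are three cases.

\medskip\noindent
{\it Case 1.} $R\ne10$ and $R$ has a prime factor $p\ge5$.
By \eqref{eq:rad} we may assume $N=R$. If $R=p$, then $\tS_R=T_p$. If $R=pM$ with
$M\ge3$, then \eqref{eq:pM} provides the factor $T_p(q^M)$. If $R=2p$ with $p\ge7$,
then \eqref{eq:pM} for the prime $2$ provides the factor $T_2(q^p)^3$.

\medskip\noindent
{\it Case 2.} $R=10$.
We may assume $N=10$. By \eqref{eq:pM} and the triple product identity,
\[
\tS_{10}(q)=T_2(q^5)^2\sum_{x\equiv3,\ y\equiv1\ (\mathrm{mod}\ 10)}
q^{(x^2+y^2-10)/40}.
\]
If $m=\Delta_1+\Delta_2$, then $8m+2$ is the norm of a Gaussian integer $\beta$, which
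we may take prime to $2-i$. Then $(2+i)\beta=x+iy$ has norm $40m+10$, and $x$, $y$ are
prime to $10$. After changing signs and order we have $x\equiv3$ and
$y\equiv1\pmod{10}$. So $q^m$ occurs in the sum, and $\tS_{10}\succ0$ by the third
form in \eqref{eq:tri}.

\medskip\noindent
{\it Case 3.} $R=2$, $3$ or $6$.
If $N/R\ge4$, we use the factor $T_{N/R}(q^R)$. This leaves $N=9$, $12$ and $18$. For
$N=12$ we use the factor $T_2(q^3)T_2(q^6)^2$ and the second form in \eqref{eq:tri}.
For $N=9$ and $18$ it suffices to show that $T_3^2\succ0$. The coefficient of $q^m$ in
$T_3$ is $\sum_{d\mid3m+1}\left(\frac d3\right)$ by \cite{GO}, which is positive when
$3m+1$ has the form $x^2+3y^2$. Every positive integer, and in particular $3n+2$, has
the form $(x^2+3y^2)+(x'^2+3y'^2)$ by \cite{R}. For $3n+2$ both brackets must be
$\equiv1\pmod3$. This completes the proof.

\section{Other Products with Positive Coefficients}\label{sec:other}

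Saito's product corresponds to the full group of units modulo $N$.
Theorem~\ref{thm:main} decides the question for every large subgroup, however large
its index.

\begin{cor}
Let $H$ be a subgroup of $(\Z/N\Z)^\times$ of order at least $W$. Then
\[
E(q^N)^{|H|}\prod_{\substack{n\ge1\\ n\bmod N\in H}}\frac1{1-q^n}
\]
has only positive coefficients if $-1\in H$, and has a negative coefficient otherwise.
\end{cor}

The second assertion comes from the first paragraph of Section~\ref{sec:proof}. The
power of $E(q^N)$ in Theorem~\ref{thm:main} is the largest possible.

\begin{cor}
Let $\cS$ be symmetric, with $1\in\cS$ and $|\cS|\ge W$, and let $m$ be an integer.
Then $E(q^N)^m/\prod_{r\in\cS}(q^r;q^N)_\infty$ has only positive coefficients if
$m\le|\cS|$, and has a negative coefficient if $m>|\cS|$.
\end{cor}

\begin{proof}
The product is $E(q^N)^{m-|\cS|}F_\cS(q)$, and $1/E\succeq0$. If $m>|\cS|$, then by
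\eqref{eq:ray} with $\zeta=1$ it tends to $0$ as $q\to1^-$, although its constant term
is $1$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The hypothesis $|\cS|\ge W$ cannot be dropped. For $N=5$ and $\cS=\{1,4\}$, the
classical partial fraction expansion of $K$ gives
\begin{align*}
F_\cS(q)&=\sum_{m\in\Z}\frac{(-1)^mq^{5m(m+1)/2}}{1-q^{5m+1}}\\
&=\frac1{1-q}+\frac{q^4}{1-q^4}-\frac{q^5}{1-q^6}-\frac{q^{14}}{1-q^9}
+\frac{q^{15}}{1-q^{11}}+O(q^{29}).
\end{align*}
The coefficient of $q^{23}$ is $-1$, so $W\ge3$. We leave two questions open.

\begin{enumerate}
\item[(i)] What is the least admissible value of $W$? Our proof would give a very
large one.
\item[(ii)] Do the coefficients of $F_\cS$ count a natural class of partitions, which
reduces to the $N$-cores when $\cS=\{1,\dots,N-1\}$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A} T.~V.~Arak, \emph{On the convergence rate in Kolmogorov's uniform limit
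theorem. I}, Theory Probab. Appl. \textbf{26} (1981), 219--239.

\bibitem{BG} A.~Berkovich and F.~G.~Garvan, \emph{K.~Saito's conjecture for
nonnegative eta products and analogous results for other infinite products},
J. Number Theory \textbf{128} (2008), 1731--1748; arXiv:math/0702027.

\bibitem{D} L.~E.~Dickson, \emph{History of the Theory of Numbers}, Vol.~II, Carnegie
Institution, Washington, 1920.

\bibitem{FT} A.~Frank and \'E.~Tardos, \emph{An application of simultaneous
Diophantine approximation in combinatorial optimization}, Combinatorica \textbf{7}
(1987), 49--65.

\bibitem{GO} A.~Granville and K.~Ono, \emph{Defect zero $p$-blocks for finite simple
groups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 331--347.

\bibitem{I} T.~Ibukiyama, \emph{Positivity of eta products---a certain case of
K.~Saito's conjecture}, Publ. Res. Inst. Math. Sci. \textbf{41} (2005), 683--693.

\bibitem{KL} D.~S.~Kubert and S.~Lang, \emph{Modular Units}, Springer, New York, 1981.

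\bibitem{P} V.~V.~Petrov, \emph{Sums of Independent Random Variables}, Springer,
Berlin, 1975.

\bibitem{R} S.~Ramanujan, \emph{On the expression of a number in the form
$ax^2+by^2+cz^2+du^2$}, Proc. Cambridge Philos. Soc. \textbf{19} (1917), 11--21.

\bibitem{S} K.~Saito, \emph{Eta-product $\eta(7\tau)^7/\eta(\tau)$},
arXiv:math/0602367.

\bibitem{T} M.~Tyler, \emph{Asymptotics for $t$-core partitions and Stanton's
conjecture}, arXiv:2406.02982.

\bibitem{Y} S.~Yasuda, \emph{Non-negativity of the Fourier coefficients of eta
products associated to regular systems of weights}, Publ. Res. Inst. Math. Sci.
\textbf{46} (2010), 549--563.

\end{thebibliography}

\end{document}
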